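\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\En}{\mathcal E}
\newcommand{\Bc}{\overline{B_1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dist}{dist}
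\DeclareMathOperator{\Hom}{Hom}

\title[The Br\'ezis--Coron problem in symmetric spaces]{On the Br\'ezis--Coron problem for harmonic maps into compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Huang, Huang, Lin and Wei recently solved Br\'ezis' Open Problem~3.1: a latitude circle, traversed once at constant speed, bounds exactly two harmonic maps from the disk to $\Sp^2$. We extend this theorem to all compact symmetric spaces, under a condition that is necessary and sufficient. Let a circle act isometrically on such a space, with generator $\xi$ and contractible orbits. We prove that all harmonic disks bounded by orbits are equivariant if and only if the eigenvalues of $\ad\xi$ lie in $\{0,\pm i\}$. In that case we find every solution. In particular, a small circle in $\Sp^n$ bounds exactly two harmonic disks for every $n\ge2$, and a generic orbit of the standard action on a complex Grassmannian of rank $d$ bounds exactly $2^d$. We also obtain a sharp symmetry criterion for circles traversed $m$ times, and we classify the solutions of the $H$-system with circular Dirichlet data without assuming conformality.

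The proof attaches to each solution two curves in a simply connected Lie group. The Pohozaev identity forces both to be minimizing geodesics, and this makes the Cauchy data of the solution equivariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $B_1\subset\C$ for the unit disk, with coordinates $z=x+iy=re^{i\theta}$. For $0<R\le1$ put
\[
c=\sqrt{1-R^2},\qquad \rho=\frac R{1+c},\qquad g_R(e^{i\theta})=(Re^{i\theta},c)\in\Sp^2\subset\C\times\R .
\]
Br\'ezis and Coron \cite{BC83} studied the two harmonic maps
\[
u^+(z)=\frac{(2\rho z,\,1-\rho^2r^2)}{1+\rho^2r^2},\qquad
u^-(z)=\frac{(2\rho z,\,r^2-\rho^2)}{\rho^2+r^2}
\]
with trace $g_R$, and asked whether there are others. This is Open Problem~3.1 in \cite{Brezis}. Guo, Huang, Huang, Lin and Wei \cite{GHHLW} have proved that there are none.

Less is known for other targets. Lemaire \cite{Lemaire} showed that a harmonic disk with constant trace is constant. Benci and Coron \cite{BenciCoron} showed that a nonconstant smooth loop in $\Sp^n$ bounds at least two harmonic disks. For the related geometric problem, Espinar \cite{Espinar} and Maximo and Nunes \cite{MN} proved that an immersed disk of constant mean curvature in $\R^3$ bounded by a circle is umbilical, and L\'opez \cite{Lopez} did the same in $\Sp^3$ and $\mathbb H^3$. These three papers concern immersions in codimension one. To our knowledge, the number of harmonic maps $B_1\to\Sp^n$ with trace $g_R$ has not been determined for any $n\ge3$.

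The loop $g_R$ is an orbit of a group of rotations, and we pose the problem in that generality. Let $N$ be a compact connected Riemannian symmetric space, $G$ its isometry group, and $\fg$ the Lie algebra of $G$. Fix $\xi\in\fg$ with $e^{2\pi\xi}=\mathrm{id}$. For $p\in N$ we consider weak harmonic maps $u\in H^1(B_1;N)$ with trace
\[
f_p(e^{i\theta})=e^{\theta\xi}p .
\]
We call $u$ \emph{equivariant} if
\[
u(e^{i\phi}z)=e^{\phi\xi}u(z)
\]
for all $\phi\in\R$, and \emph{$\Z_k$-equivariant} if this holds for $\phi=2\pi/k$. Every map is $\Z_1$-equivariant. The eigenvalues of $\ad\xi$ lie in $i\Z$, and we let $h(\xi)$ be the largest of their moduli. For example, $h(\xi)=1$ for the rotation of $\Sp^n$ in one coordinate plane.

To describe the solutions, let $F\subset N$ be the fixed point set of the action. Let $\mathcal G_p$ be the set of pairs $(o,v)$ such that $o\in F$, the vector $v\in T_oN$ is normal to $F$, $\Exp_ov=p$, and the geodesic $\Exp_o(tv)$ has no point conjugate to $o$ for $0<t\le1$. When $h(\xi)\le1$, such a vector has a canonical decomposition
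\[
v=\sum_{j=1}^\ell\lambda_jv_j,\qquad 0<\lambda_1<\dots<\lambda_\ell<\pi,
\]
similar to the singular value decomposition of a matrix (Lemma~\ref{lem:split}). On the unit sphere it has at most one term, with $\lambda_1=|v|$. Define
\begin{equation}\label{eq:U}
U_{o,v}(re^{i\theta})=e^{\theta\xi}\Exp_o\Big(\sum_{j=1}^\ell2\arctan\big(r\tan\tfrac{\lambda_j}2\big)\,v_j\Big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $N$ and $\xi$ be as above.
\begin{enumerate}
\item[(a)] If $h(\xi)\le1$, then for every $p\in N$ the map $(o,v)\mapsto U_{o,v}$ is a bijection from $\mathcal G_p$ onto the set of all weak harmonic maps $u\in H^1(B_1;N)$ with trace $f_p$. In particular, all these maps are equivariant.
\item[(b)] If $h(\xi)\ge2$ and the loops $f_p$ are contractible, then some $f_p$ is the trace of a harmonic map that is not equivariant.
\item[(c)] For any value of $h(\xi)$, a weak harmonic map with trace $f_p$ that is $\Z_k$-equivariant for some $k\ge h(\xi)$ is equivariant.
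\end{enumerate}
\end{theorem}

The set $\mathcal G_p$ is easy to compute. Here are two cases.

\begin{corollary}\label{cor:examples}
\leavevmode
\begin{enumerate}
\item[(a)] Let $n\ge2$, and regard $g_R$ as a loop in $\Sp^n\subset\C\times\R^{n-1}$. If $0<R<1$, the only weak harmonic maps $B_1\to\Sp^n$ with trace $g_R$ are $u^+$ and $u^-$. If $R=1$, they are the hemispheres
\[
z\mapsto\frac{(2z,\,(1-r^2)e)}{1+r^2},\qquad e\in\Sp^{n-2}.
\]
\item[(b)] Let $M\colon\C^d\to\C^{d'}$ be linear and injective, and let $N$ be the Grassmannian of $d$-planes in $\C^d\oplus\C^{d'}$. The weak harmonic maps $B_1\to N$ with trace $e^{i\theta}\mapsto\operatorname{graph}(e^{i\theta}M)$ are exactly
\[
z\mapsto\{(w,zMw):w\in V\}\oplus\{(\bar zw,Mw):w\in V^\perp\},
\]
where $V$ ranges over the $M^*M$-invariant subspaces of $\C^d$. If the singular values of $M$ are distinct, there are exactly $2^d$ solutions.
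\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(1)] The main theorem of \cite{GHHLW} is the case $n=2$ of Corollary~\ref{cor:examples}(a). The case $\xi=0$ of Theorem~\ref{thm:main}(a) is Lemaire's theorem for symmetric targets. Neither result is used in our proof.
\item[(2)] Both steps of \cite{GHHLW} use that the target is a surface. The first needs $u_x\times u_y$ to be parallel to $u$, and the second needs conformal maps to be holomorphic or anti-holomorphic. Of the $2^d$ solutions in Corollary~\ref{cor:examples}(b), all but two are neither holomorphic nor anti-holomorphic.
\item[(3)] The loops $f_p$ are all homotopic, and they bound no harmonic disk if they are not contractible. Thus parts (a) and (b) decide, for every isometric circle action on every compact symmetric space, whether symmetry breaking occurs.
\end{enumerate}
\end{remark}

The higher-winding traces $g_{R,m}(e^{i\theta})=g_R(e^{im\theta})$ are singled out in \cite[\S7]{GHHLW} as a further problem. They correspond to $h(\xi)=m$. For $m\ge2$ it is known that the maps $u_m^\pm(z)=u^\pm(z^m)$ are not the only solutions \cite{BC83,Jost,Soyeur,Qing92,Kuwert}. The next result says how much discrete symmetry restores uniqueness.

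\begin{corollary}\label{cor:winding}
Let $m,k\ge1$ and $0<R\le1$. Consider weak harmonic maps $B_1\to\Sp^2$ with trace $g_{R,m}$ that are $\Z_k$-equivariant for the rotation of speed $m$ about the vertical axis. If $k\ge m$, the only such maps are $u_m^\pm$. If $k<m$ and $2k\le m(1+c)$, there is another one. Hence, when $c\ge1-2/m$, the maps $u_m^\pm$ are the only ones if and only if $k\ge m$.
\end{corollary}

The method also applies to $H$-systems. In \cite[Corollary~1.2]{GHHLW}, the spherical caps
\[
Z^+(z)=2u^+(z)-2ce_3,\qquad Z^-(z)=-2u^-(-z)+2ce_3
\]
are characterized among conformal immersions by the trace of their unit normal. We show that the Dirichlet condition alone characterizes them among all weak solutions.

\begin{corollary}\label{cor:H}
Let $R>0$, and let $Y\in H^1(B_1;\R^3)$ be a weak solution of
\[
-\Delta Y=Y_x\times Y_y\quad\text{in }B_1,\qquad Y(e^{i\theta})=(2R\cos\theta,2R\sin\theta,0).
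\]
Then $R\le1$, and $Y=Z^+$ or $Y=Z^-$.
\end{corollary}

For conformal solutions the bound $R\le1$ is due to Heinz \cite{Heinz}, and for conformal immersions the classification follows from \cite{Espinar,MN}.

Theorem~\ref{thm:main} is proved in three steps.

\smallskip\noindent\textit{Step 1: boundary rigidity.}
A harmonic map into a symmetric space carries a circle of flat connections \cite{Pohlmeyer,Uhlenbeck}. We integrate two of them in the simply connected group with Lie algebra $\fg$, restrict to $\partial B_1$, and multiply by $\exp(\theta\xi)$. By the Pohozaev identity, each resulting curve has the same energy as $\theta\mapsto\exp(\theta\xi)$. When $h(\xi)\le1$ this is the least energy that the endpoints allow. Both curves are then geodesics, and it follows that $u_r$ is equivariant on $\partial B_1$.

\smallskip\noindent\textit{Step 2: classification.}
When $h(\xi)\le1$, an equivariant solution is determined by its $1$-jet at the origin. We realize each possible jet by a map into a totally geodesic product of $2$-spheres.

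\smallskip\noindent\textit{Step 3: symmetry breaking.}
When $h(\xi)\ge2$, we find either a totally geodesic $2$-sphere that rotates with speed at least $2$, or a hemisphere whose center can be moved off $F$ by isometries fixing its boundary.

\smallskip
Step~1 draws on two earlier arguments. The use of the Pohozaev identity to saturate a sharp inequality for a boundary curve comes from \cite{GHHLW}, where the inequality is the planar isoperimetric inequality. Passing to a rotating frame and comparing energy with distance is the mechanism of Espinar's boundary lemma \cite[Lemma~3.1]{Espinar}, which treats the Lawson cousin in $\mathrm{SU}(2)$ of a constant mean curvature immersion. Proposition~\ref{prop:rigidity} carries that mechanism over to non-conformal maps, arbitrary compact Lie algebras and cyclic symmetry. Corollary~\ref{cor:H} is the application closest to his.

Section~\ref{sec:prelim} collects standard material. Sections~\ref{sec:frames} and~\ref{sec:rigidity} carry out Step~1, and Sections~\ref{sec:class} and~\ref{sec:breaking} carry out Steps~2 and~3. The theorem and its corollaries are deduced in Section~\ref{sec:proof}. Section~\ref{sec:remarks} treats circles of non-constant speed and lists what remains open. Appendix~\ref{app} proves the decomposition used in \eqref{eq:U}.

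\section{Background and preliminaries}\label{sec:prelim}

\subsection{Symmetric spaces, notation, and weak solutions}\label{subsec:notation}

Fix an $\Ad(G)$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\fg$, with norm $|\cdot|$, and extend it complex bilinearly. It defines a bi-invariant metric on $G$. We write
\[
\|X\|=\text{the operator norm of }\ad X,\qquad T_\theta=e^{\theta\ad\xi}.
\]
Thus $h(\xi)=\|\xi\|$ and $T_{2\pi}=\mathrm{id}$.

We use the following standard facts \cite{Helgason}. Let $s_o\in G$ be the geodesic symmetry at $o\in N$, and let $\fk$ and $\fp$ be the $+1$ and $-1$ eigenspaces of $\Ad(s_o)$. Then $\fk$ consists of the Killing fields vanishing at $o$, and it acts faithfully on $\fp\cong T_oN$. For $v\in\fp$ and $g\in G$,
\begin{equation}\label{eq:cartan}
\Exp_o(tv)=e^{tv}o,\qquad s_{go}=gs_og^{-1},\qquad s_{e^{tv}o}=e^{2tv}s_o .
\end{equation}
The Jacobi operator along $e^{tv}o$ is $-(\ad v)^2|_{\fp}$. Since $\ad v$ exchanges $\fk$ and $\fp$, its largest eigenvalue is $\|v\|^2$. So the first conjugate point occurs at $t=\pi/\|v\|$. If $o\in F$, then $\xi\in\fk$, the space $T_oF$ is the kernel of $\ad\xi$ in $\fp$, and the normal space is $\fn_o=[\xi,\fp]$. Therefore
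\[
\mathcal G_p=\{(o,v):o\in F,\ v\in\fn_o,\ \|v\|<\pi,\ e^vo=p\}.
\]

A map is \emph{totally geodesic} if it sends affinely parametrized geodesics to affinely parametrized geodesics. Composing a harmonic map with such a map gives a harmonic map \cite{ES}. By \eqref{eq:cartan}, the Cartan map $N\to G$, $o\mapsto s_o$, is a totally geodesic immersion. For $N=\Sp^n$ it multiplies all lengths by one constant.

A \emph{standard triple} at $o$ is a nonzero element $(v_1,\eta_1,\xi_1)\in\fp\times\fp\times\fk$ with
\[
[v_1,\eta_1]=\xi_1,\qquad[\eta_1,\xi_1]=v_1,\qquad[\xi_1,v_1]=\eta_1 .
\]
It spans a copy of $\mathfrak{so}(3)$. Mutually commuting standard triples $(v_j,\eta_j,\xi_j)$, $1\le j\le\ell$, define a homomorphism $\mathrm{SU}(2)^\ell\to G$. The torus generated by the $\xi_j$ fixes $o$, so the orbit map of $o$ descends to an immersion
\begin{equation}\label{eq:Pi}
\Pi\colon(\Sp^2)^\ell\to N,\qquad
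\Pi\big((\vartheta_j,\phi_j)_j\big)=e^{\sum\phi_j\xi_j}\,e^{\sum\vartheta_jv_j}\,o .
\end{equation}
Here $\vartheta_j$ is the distance from the north pole and $\phi_j$ is the longitude. Since $v_j,\eta_j\in\fp$, the map $\Pi$ preserves the geodesics through the base point. By homogeneity it is totally geodesic.

Weak harmonic maps are defined as usual through an isometric embedding of $N$ in a Euclidean space. A weak harmonic map $u\in H^1(B_1;N)$ with smooth trace belongs to $C^\infty(\Bc;N)$ \cite{Helein,Qing93} and is real analytic in $B_1$ \cite{Morrey}. Weak $H^1$ solutions of $-\Delta Y=Y_x\times Y_y$ with smooth trace are also smooth on $\Bc$; see \cite{Wente,BC84}. We therefore work with smooth solutions.

\begin{lemma}[Uniqueness for the Cauchy Problem]\label{lem:cauchy}
If $w\in C^\infty(\Bc;\R^L)$ satisfies $|\Delta w|\le C(|w|+|\nabla w|)$ and $w=w_r=0$ on $\partial B_1$, then $w\equiv0$. In particular, a smooth harmonic map on $\Bc$, or a smooth solution of the $H$-system, is determined by its value and radial derivative on $\partial B_1$.
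\end{lemma}

\begin{proof}
On $\partial B_1$ we have $\nabla w=0$ and $\Delta w=0$, so all second derivatives vanish there. The extension of $w$ by zero is thus $C^2$ on $\R^2$ and satisfies the same inequality. It vanishes on an open set, hence everywhere by Aronszajn's theorem \cite{Aronszajn}. The difference of two smooth solutions of either equation satisfies an inequality of this form.
\end{proof}

\subsection{Flat currents and the Pohozaev identity}

A \emph{flat current} is a smooth $\fg$-valued one-form $A=A_1\,dx+A_2\,dy$ on $\Bc$ with
\begin{equation}\label{eq:current}
\partial_xA_2-\partial_yA_1+[A_1,A_2]=0,\qquad\partial_xA_1+\partial_yA_2=0 .
\end{equation}
For a map $\psi\colon\Bc\to G$, the form $\psi^{-1}d\psi$ always satisfies the first equation. It satisfies the second exactly when $\psi$ is harmonic \cite{Uhlenbeck}. We denote the boundary components of $A$ at $e^{i\theta}$ by
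\[
a(\theta)=A(\partial_\theta),\qquad b(\theta)=A(\partial_r).
\]

\begin{lemma}[Pohozaev Identity]\label{lem:pohozaev}
Every flat current satisfies
\[
\int_0^{2\pi}|a|^2\,d\theta=\int_0^{2\pi}|b|^2\,d\theta,\qquad
\int_0^{2\pi}\langle a,b\rangle\,d\theta=0,\qquad
\int_0^{2\pi}b\,d\theta=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:current}, $(\partial_x+i\partial_y)(A_1-iA_2)=i[A_1,A_2]$, and this is orthogonal to $A_1$ and $A_2$. So $q=\langle A_1-iA_2,A_1-iA_2\rangle$ is holomorphic, and $z^2q$ has mean zero on $\partial B_1$. There $z(A_1-iA_2)=b-ia$, which gives the first two identities. The third is the divergence theorem.
\end{proof}

\section{The auxiliary frames and their boundary curves}\label{sec:frames}

\subsection{Definition and energy}

Let $\widetilde G$ be the simply connected Lie group with Lie algebra $\fg$, with the bi-invariant metric given by $\langle\cdot,\cdot\rangle$. We write $\exp$ for its exponential map. Let $A$ be a flat current, and put $*A=-A_2\,dx+A_1\,dy$. For $B=\frac12(A\pm*A)$, equations \eqref{eq:current} give
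\[
\partial_xB_2-\partial_yB_1=-\tfrac12[A_1,A_2],\qquad[B_1,B_2]=\tfrac12[A_1,A_2].
\]
So $B$ is flat. As the disk is simply connected, there are unique smooth maps $\Phi_\pm\colon\Bc\to\widetilde G$ with
\[
\Phi_\pm^{-1}d\Phi_\pm=\tfrac12(A\pm*A),\qquad\Phi_\pm(0)=1 .
\]
Define
\begin{equation}\label{eq:Gamma}
\Gamma_\pm(\theta)=\Phi_\pm(e^{i\theta})\exp(\theta\xi),\qquad
\Omega_\pm=\Gamma_\pm^{-1}\Gamma_\pm'=\xi+\tfrac12T_{-\theta}(a\pm b).
\end{equation}

\begin{lemma}[Energy Identity]\label{lem:energy}
Set
\[
\mathcal D(A)=\int_0^{2\pi}\big(|a+\xi|^2-|\xi|^2\big)\,d\theta .
\]
Then, for both signs,
\[
\int_0^{2\pi}|\Omega_\pm|^2\,d\theta=2\pi|\xi|^2+\tfrac12\mathcal D(A).
\]
\end{lemma}

\begin{proof}
The isometry $T_\theta$ fixes $\xi$, so
\[
|\Omega_\pm|^2=|\xi|^2+\langle\xi,a\rangle+\tfrac14\big(|a|^2+|b|^2\big)\pm\langle\xi,b\rangle\pm\tfrac12\langle a,b\rangle .
\]
Integrate and apply Lemma~\ref{lem:pohozaev}.
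\end{proof}

\subsection{Minimizing geodesics in $\widetilde G$}

\begin{lemma}\label{lem:distance}
If $X\in\fg$ and $\|X\|\le2\pi$, then $\dist(1,\exp X)=|X|$ in $\widetilde G$.
\end{lemma}

\begin{proof}
The group $\widetilde G$ is the Riemannian product of a Euclidean space and a compact simply connected group, so it suffices to treat the compact factor. In a compact simply connected symmetric space, every geodesic minimizes length up to and including its first conjugate point \cite{Crittenden}. The Jacobi operator along $\exp(tX)$ is $-\frac14(\ad X)^2$. Hence the first conjugate point is at $t=2\pi/\|X\|\ge1$.
\end{proof}

\section{Boundary rigidity}\label{sec:rigidity}

\begin{proposition}[Boundary Rigidity]\label{prop:rigidity}
Let $k\ge h(\xi)$ be a positive integer and $\tau=2\pi/k$. Let $A$ be a flat current whose pull-back under $z\mapsto e^{i\tau}z$ equals $T_\tau A$; for $k=1$ this is no restriction. Then $\mathcal D(A)\ge0$. If $\mathcal D(A)=0$, then
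\[
a(\theta)=T_\theta a(0),\qquad b(\theta)=T_\theta b(0)\qquad\text{for all }\theta .
\]
\end{proposition}

\begin{proof}
Rotations of the disk commute with $*$. Hence the maps $\Phi_\pm(e^{i\tau}z)$ and $\exp(\tau\xi)\Phi_\pm(z)\exp(-\tau\xi)$ have the same logarithmic derivative. They agree at $z=0$, so they are equal. Taking $z=1$ gives
\[
\Gamma_\pm(\tau)=\exp(\tau\xi)\,\Gamma_\pm(0).
\]
Since $\|\tau\xi\|=2\pi h(\xi)/k\le2\pi$, Lemma~\ref{lem:distance} and bi-invariance show that $\Gamma_\pm(0)$ and $\Gamma_\pm(\tau)$ are at distance $\tau|\xi|$. The hypothesis on $A$ also makes $\Omega_\pm$ periodic with period $\tau$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:energy},
\[
\tau^2|\xi|^2\le\Big(\int_0^\tau|\Omega_\pm|\,d\theta\Big)^2
\le\tau\int_0^\tau|\Omega_\pm|^2\,d\theta
=\tau^2|\xi|^2+\frac\tau{2k}\,\mathcal D(A).
\]
Thus $\mathcal D(A)\ge0$.

Suppose that $\mathcal D(A)=0$. Then each $\Gamma_\pm|_{[0,\tau]}$ minimizes length and has constant speed, so it is a geodesic. Geodesics of a bi-invariant metric are translates of one-parameter subgroups. Therefore $\Omega_\pm$ is constant on $[0,\tau]$, and by periodicity on $\R$. The conclusion follows from
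\[
T_{-\theta}a=\Omega_++\Omega_--2\xi,\qquad T_{-\theta}b=\Omega_+-\Omega_- .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:equivariant}
A harmonic map $u\colon\Bc\to N$ with trace $f_p$ that is $\Z_k$-equivariant for some $k\ge h(\xi)$ is equivariant.
\end{proposition}

\begin{proof}
The map $\psi(z)=s_{u(z)}$ is harmonic, so $A=\psi^{-1}d\psi$ is a flat current. By \eqref{eq:cartan}, $\psi(e^{i\tau}z)=e^{\tau\xi}\psi(z)e^{-\tau\xi}$, so $A$ has the symmetry required in Proposition~\ref{prop:rigidity}. On the boundary $\psi=e^{\theta\xi}s_pe^{-\theta\xi}$, whence
\[
a+\xi=\Ad(\psi^{-1})\xi .
\]
It follows that $\mathcal D(A)=0$, and therefore $b(\theta)=T_\theta b(0)$. This says that $\psi_r(e^{i\theta})=e^{\theta\xi}\psi_r(1)e^{-\theta\xi}$. The Cartan map is an equivariant immersion, so
\[
u_r(e^{i\theta})=(e^{\theta\xi})_*\,u_r(1).
\]
For each $\phi$, the harmonic maps $u(z)$ and $e^{-\phi\xi}u(e^{i\phi}z)$ now have the same Cauchy data on $\partial B_1$. They coincide by Lemma~\ref{lem:cauchy}.
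\end{proof}

\section{Classification of equivariant solutions}\label{sec:class}

Throughout this section $h(\xi)\le1$. Then, for $o\in F$, the space $\fn_o$ is the $-1$ eigenspace of $T_\pi$ in $\fp$.

\begin{lemma}\label{lem:jet}
Let $u\colon B_1\to N$ be harmonic and equivariant. Then $o=u(0)$ lies in $F$, the vector $u_x(0)$ lies in $\fn_o$, and these two data determine $u$.
\end{lemma}

\begin{proof}
Equivariance gives $o\in F$ and $du_0(e^{i\phi})=T_\phi u_x(0)$. Taking $\phi=\pi$ shows that $u_x(0)\in\fn_o$. The same formula shows that $u_x(0)$ determines $du_0$.

Let $\tilde u$ be a second equivariant harmonic map with the same data. Near $z=0$, put $w=u-\tilde u$ in normal coordinates at $o$. If $w\not\equiv0$, analyticity gives $w=P+O(r^{d+1})$, where $P\ne0$ is a homogeneous polynomial of degree $d\ge2$. Since $|\Delta w|\le C(|w|+|\nabla w|)=O(r^{d-1})$, we have $\Delta P=0$. So $P(e^{i\theta})$ contains only the frequencies $\pm d$. But the action is linear in normal coordinates, so $P(e^{i\theta})=T_\theta P(1)$ contains only the frequencies $0$ and $\pm1$. This is a contradiction. Hence $u=\tilde u$ near $0$, and then on $B_1$ by analyticity.
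\end{proof}

The next lemma is a version of Harish-Chandra's polysphere theorem (see \cite{Wolf}) adapted to the splitting $\fg=\fk\oplus\fp$. A direct proof is given in Appendix~\ref{app}.

\begin{lemma}[Canonical Decomposition]\label{lem:split}
Let $o\in F$. To each $v\in\fn_o$ one can assign numbers $0<\lambda_1<\dots<\lambda_\ell$, with $\ell\ge0$, and mutually commuting standard triples $(v_j,\eta_j,\xi_j)$ at $o$, in such a way that:
\begin{enumerate}
\item[(i)] $v=\sum\lambda_jv_j$, each $v_j$ lies in $\fn_o$, and $\xi-\sum\xi_j\in\fk$ commutes with all the triples;
\item[(ii)] for any $0<\mu_1<\dots<\mu_\ell$, the vector $\sum\mu_jv_j$ is assigned the numbers $\mu_j$ and the same triples;
\item[(iii)] $\|v\|=\lambda_\ell$ if $v\ne0$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:class}
The map $(o,v)\mapsto U_{o,v}$ is a bijection from $\mathcal G_p$ onto the set of equivariant harmonic maps with trace $f_p$.
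\end{proposition}

\begin{proof}
Let $o\in F$ and $v\in\fn_o$ with $\|v\|<\pi$. By (iii), the numbers $\rho_j=\tan(\lambda_j/2)$ are positive and finite. Let $\Pi$ be the map \eqref{eq:Pi} for the triples of $v$. By (i),
\[
U_{o,v}(re^{i\theta})=\Pi\big((2\arctan(\rho_jr),\theta)_j\big).
\]
The $j$th argument of $\Pi$ is the inverse stereographic image of $\rho_jz$, which is a smooth harmonic map into $\Sp^2$. Hence $U_{o,v}$ is smooth and harmonic. It is equivariant, and
\[
U_{o,v}(1)=e^vo,\qquad U_{o,v}(0)=o,\qquad\partial_xU_{o,v}(0)=\sum2\tan(\lambda_j/2)\,v_j .
\]
By (ii) and (iii), the map $v\mapsto\sum2\tan(\lambda_j/2)v_j$ is a bijection from $\{v\in\fn_o:\|v\|<\pi\}$ onto $\fn_o$. Its inverse is $\sum\mu_jv_j\mapsto\sum2\arctan(\mu_j/2)v_j$. By Lemma~\ref{lem:jet}, every equivariant harmonic map therefore equals $U_{o,v}$ for exactly one such pair $(o,v)$. Its trace is $f_p$ if and only if $e^vo=p$.
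\end{proof}

\section{Symmetry breaking}\label{sec:breaking}

\subsection{Higher winding in $\Sp^2$}

In this subsection the circle acts on $\Sp^2$ by rotation of speed $m\ge1$ about the vertical axis.

\begin{lemma}\label{lem:two}
The only equivariant harmonic maps $\Bc\to\Sp^2$ with trace $g_{R,m}$ are $u_m^\pm$.
\end{lemma}

\begin{proof}
For an equivariant map, $|u_r|$ and $u_r\cdot u_\theta$ are constant on $\partial B_1$. Lemma~\ref{lem:pohozaev}, applied to the current of $z\mapsto s_{u(z)}$, gives $|u_r|=mR$ and $u_r\cdot u_\theta=0$ there. This leaves two choices for $u_r(1)$. By Lemma~\ref{lem:cauchy} there are at most two maps.
\end{proof}

The next proof is an equivariant version of the minimization argument of \cite{BC83,Jost}. The case $k=1$ is contained in those papers.

\begin{proposition}\label{prop:third}
If $1\le k<m$ and $2k\le m(1+c)$, there is a $\Z_k$-equivariant harmonic map $B_1\to\Sp^2$ with trace $g_{R,m}$ that is not equivariant.
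\end{proposition}

\begin{proof}
Put $\En(u)=\frac12\int_{B_1}|\nabla u|^2$ and $Q(u)=\int_{B_1}u\cdot(u_x\times u_y)$. The maps $u_m^\pm$ are conformal $m$-fold covers of the two caps, with opposite orientations. Hence
\[
\En(u_m^+)=Q(u_m^+)=2\pi m(1-c),\qquad\En(u_m^-)=-Q(u_m^-)=2\pi m(1+c).
\]
Let $\mathcal C$ be the class of $\Z_k$-equivariant maps in $H^1(B_1;\Sp^2)$ with trace $g_{R,m}$ and $Q=Q_0:=Q(u_m^+)-4\pi k$. Let $I=\inf_{\mathcal C}\En$.

Choose a small domain $D\Subset B_1\setminus\{0\}$ whose closure $u_m^+$ maps diffeomorphically onto a closed round cap, of area $\varepsilon>0$, and whose $k$ rotated copies have disjoint closures. On $D$, compose $u_m^+$ with the inversion of $\Sp^2$ in the boundary of the cap. Make the corresponding change on each rotated copy. On each copy the pair $(\En,Q)$ changes from $(\varepsilon,\varepsilon)$ to $(4\pi-\varepsilon,\varepsilon-4\pi)$. The new map lies in $\mathcal C$, so
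\begin{equation}\label{eq:strict}
I<\En(u_m^+)+4\pi k .
\end{equation}

Let $u_j$ be a minimizing sequence that converges to $u$ weakly in $H^1$ and almost everywhere. Then $u$ is $\Z_k$-equivariant and has trace $g_{R,m}$. The integrands of $\En\pm Q$ are nonnegative quadratic forms in the gradient, with coefficients continuous in the value of the map. So $\En(u)\pm Q(u)\le I\pm Q_0$ by lower semicontinuity, that is,
\begin{equation}\label{eq:lsc}
\En(u)+|Q(u)-Q_0|\le I .
\end{equation}
For $u=u_m^+$ the left side equals $\En(u_m^+)+4\pi k$. For $u=u_m^-$ it equals $\En(u_m^+)+4\pi(mc+m-k)$, which is at least as large. By \eqref{eq:strict}, $u\ne u_m^\pm$.

It remains to show that $u$ is harmonic; we do not need $u\in\mathcal C$. Let $\omega\in C_c^\infty(B_1;\R^3)$ be $\Z_k$-equivariant, and let $O_t(z)\in\mathrm{SO}(3)$ be the exponential of $w\mapsto t\,\omega(z)\times w$. Values of $Q$ on maps with a common trace differ by elements of $4\pi\Z$ \cite{BC83}, and $Q(O_tu_j)$ is continuous in $t$. Hence $O_tu_j\in\mathcal C$. The integrand of $\En(O_tu_j)-\En(u_j)$ is affine in $\nabla u_j$, so
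\[
\En(O_tu)-\En(u)=\lim_{j\to\infty}\big(\En(O_tu_j)-\En(u_j)\big)\ge0 .
\]
Differentiating at $t=0$ gives $\int\nabla\omega\cdot(u\times\nabla u)=0$. Averaging over $\Z_k$ extends this identity to all $\omega\in C_c^\infty(B_1;\R^3)$. Thus $\operatorname{div}(u\times\nabla u)=0$, which is equivalent to weak harmonicity \cite{Helein}. By Lemma~\ref{lem:two}, $u$ is not equivariant.
\end{proof}

\subsection{General targets}

\begin{proposition}\label{prop:converse}
Suppose that the loops $f_p$ are contractible, and that every harmonic map $\Bc\to N$ whose trace is one of these loops is equivariant. Then $h(\xi)\le1$.
\end{proposition}

\begin{proof}
A contractible smooth loop bounds an energy-minimizing map. For the loop $f_p$ this map is equivariant, so it sends the origin into $F$. Hence $F\ne\emptyset$.

Let $o\in F$, and let $\ft\subset\fk$ be a maximal abelian subalgebra containing $\xi$. Call $\alpha\in\ft$ a \emph{weight} if there is a nonzero $E\in\fp^\C$ with $[H,E]=i\langle\alpha,H\rangle E$ for all $H\in\ft$. The integer $\langle\alpha,\xi\rangle$ is the \emph{level} of $\alpha$. The negative of a weight is a weight, with vector $\bar E$.

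Let $\alpha\ne0$ be a weight with vector $E$. The element $[E,\bar E]\in\fk^\C$ commutes with $\ft$, so it lies in $\ft^\C$. Invariance of the inner product then gives $[E,\bar E]=i\langle E,\bar E\rangle\alpha$. Thus suitable multiples of $\operatorname{Im}E$ and $\operatorname{Re}E$ form a standard triple together with $\alpha/|\alpha|^2$. Let $\fs_E$ be its span, and let $\Pi_E\colon\Sp^2\to N$ be the immersion \eqref{eq:Pi}. The component of $\xi$ orthogonal to $\alpha$ commutes with $\fs_E$ and vanishes at $o$. So $\Pi_E$ intertwines the rotation of speed $\langle\alpha,\xi\rangle$ with the action of $e^{\theta\xi}$.

\smallskip\noindent\textbf{Step 1: all levels lie in $\{0,\pm1\}$.}
Suppose that some weight has level $m\ge2$. Compose $\Pi_E$ with the map of Proposition~\ref{prop:third} for $k=1$. The result is harmonic, and its trace is an orbit. It is not equivariant, because equivariance is the pointwise condition $u_\theta=\xi(u)$ and $\Pi_E$ is an equivariant immersion. This contradicts the hypothesis. The argument applies at every point of $F$, so at every such point the eigenvalues of $\xi$ on the tangent space lie in $\{0,\pm i\}$.

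\smallskip\noindent\textbf{Step 2: weights $\alpha,\beta$ of level $1$ satisfy $\langle\alpha,\beta\rangle\ge0$.}
Choose $g$ in the group generated by $\fs_E$ with $\Ad(g)\alpha=-\alpha$. Then $\xi'=\Ad(g)\xi=\xi-2\alpha/|\alpha|^2$ lies in $\ft$. So $g^{-1}o\in F$, and the eigenvalues of $\xi$ at $g^{-1}o$ are those of $\xi'$ at $o$. By Step~1,
\[
1\ge\langle\beta,\xi'\rangle=1-2\langle\alpha,\beta\rangle/|\alpha|^2 .
\]

\smallskip\noindent\textbf{Step 3: a three-dimensional module.}
Assume from now on that $h(\xi)\ge2$. By Step~1 there is a root $\gamma$ of $(\fk,\ft)$ with $\langle\gamma,\xi\rangle\ge2$. Let $K\in\fk^\C$ be a root vector. Since $\ad K$ does not vanish on $\fp^\C$, the root $\gamma$ is a difference of two weights, and hence a sum $\alpha+\beta$ of two weights. In any such sum both weights have level $1$. Choose the sum for which $|\alpha-\beta|$ is largest, and let $E$ be a vector for $\alpha$.

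By Step~2, $\langle\alpha,\gamma\rangle>0$. The representation theory of the $\mathfrak{sl}_2$ generated by $K$ and $\bar K$ gives $[\bar K,E]\ne0$. The complex conjugate $E'$ of $[\bar K,E]$ is a vector for $\beta$. The element $W=[E,E']\in\fk^\C$ is nonzero, because
\[
\langle\bar K,W\rangle=\langle[\bar K,E],E'\rangle>0 .
\]
Also $[E,W]=0$, since no weight has level $3$. So $W$ is a highest weight vector for $\fs_E^\C$. It generates an irreducible module with basis
\[
W_j=(\ad\bar E)^jW,\qquad0\le j\le\kappa+2,\qquad\text{where }\kappa=2\langle\alpha,\beta\rangle/|\alpha|^2\in\{0,1,2,\dots\}.
\]
The algebra $\ft$ acts on $W_j$ through $\gamma-j\alpha$. Moreover $W_j\in\fp^\C$ for odd $j$, and $W_j\in\fk^\C$ for even $j$.

We claim that $\kappa=0$. If $\langle\alpha,\beta\rangle>0$, then $W_3\ne0$, so $2\alpha-\beta$ is a weight. Exchanging the roles of $E$ and $E'$ shows that $2\beta-\alpha$ is a weight. These two weights have sum $\gamma$ and difference $3(\alpha-\beta)$. By maximality $\alpha=\beta$, so $\kappa=2$ and $W_4\ne0$. But now $W_2\in\fk^\C$ commutes with $\ft$, so $W_2\in\ft^\C$, $W_3\in\C\bar E$ and $W_4=0$. This contradiction proves the claim.

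The module is therefore isomorphic to the adjoint module $\fs_E^\C$, and $W_1$ corresponds to a multiple of $\alpha$. Put $X=\operatorname{Re}W_1\in\fp$. Since $W_1$ is a vector for the weight $\beta$ of level $1$, we have $[\xi,X]\ne0$.

\smallskip\noindent\textbf{Step 4: moving a hemisphere.}
Every point on the image under $\Pi_E$ of the equator has the form $e^{V/2}o$, where $V\in\fs_E\cap\fp$ and $\Ad(e^V)\alpha=-\alpha$. By Step~3, $\Ad(e^V)X=-X$. The symmetry at this point is $e^Vs_o$ by \eqref{eq:cartan}, and its adjoint action fixes $X$. Hence the Killing field $X$ vanishes along the image of the equator.

Let $u$ be the composition of $\Pi_E$ with the hemisphere map $u^+$ for $R=1$. Its trace is an orbit, and $u(0)=o$. All the harmonic maps $e^{tX}\circ u$ have this same trace. By hypothesis they are equivariant, so $e^{tX}o\in F$ for all $t$. Thus $X\in T_oF$, which contradicts $[\xi,X]\ne0$.
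\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Section~\ref{subsec:notation}, weak harmonic maps with trace $f_p$ are smooth on $\Bc$. Part (c) is then Proposition~\ref{prop:equivariant}. If $h(\xi)\le1$, we may take $k=1$ in (c), so every solution is equivariant and Proposition~\ref{prop:class} gives (a). Part (b) is the contrapositive of Proposition~\ref{prop:converse}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(a) Let $\xi$ generate the rotation of the factor $\C$. The eigenvalues of $\ad\xi$ on $\mathfrak{so}(n+1)\cong\Lambda^2\R^{n+1}$ are $0$ and $\pm i$, so $h(\xi)=1$. Here $F=\{0\}\times\Sp^{n-2}$ and $p=Re_1+ce_3$. The elements of $\mathcal G_p$ correspond to the solutions of
\[
(\cos\lambda)\,o+(\sin\lambda)\,v_1=p,\qquad o\in F,\quad v_1\in\Sp^1\times\{0\},\quad0<\lambda<\pi .
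\]
This forces $v_1=e_1$ and $\sin\lambda=R$. If $R<1$, then either $o=e_3$ and $\tan(\lambda/2)=\rho$, or $o=-e_3$ and $\tan(\lambda/2)=1/\rho$. Formula \eqref{eq:U} gives $u^+$ and $u^-$. If $R=1$, then $\lambda=\pi/2$ and $o\in F$ is arbitrary, which gives the hemispheres.

(b) The action is induced by $\operatorname{diag}(I_d,e^{i\theta}I_{d'})$, and $h(\xi)=1$. So all solutions are equivariant. The fixed points are the $d$-planes $o=V\oplus W$ with $V\subset\C^d$ and $W\subset\C^{d'}$, and
\[
\fn_o=\Hom(V,W^\perp)\oplus\Hom(W,V^\perp),
\]
where complements are taken in $\C^d$ and $\C^{d'}$. For $(S_1,S_2)\in\fn_o$ consider
\[
u(z)=\{(w,zS_1w):w\in V\}\oplus\{(\bar zS_2w,w):w\in W\}.
\]
The singular value decompositions of $S_1$ and $S_2$ show that $u$ takes values in a totally geodesic product of projective lines, with each component holomorphic or anti-holomorphic. So $u$ is harmonic. It is equivariant, with $u(0)=o$ and $u_x(0)=(S_1,S_2)$. By Lemma~\ref{lem:jet}, every equivariant harmonic map has this form.

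Now $u(1)=\operatorname{graph}M$ if and only if $S_1=M|_V$ and $MS_2=\mathrm{id}_W$. Since $\dim W=\dim V^\perp$, the second condition means that $W=M(V^\perp)$ and $S_2=M^{-1}|_W$. The first can then be met exactly when $M(V)\perp M(V^\perp)$, that is, when $V$ is invariant under $M^*M$. If $M^*M$ has simple eigenvalues, it has $2^d$ invariant subspaces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:winding}]
Here $h(\xi)=m$. The first assertion follows from Theorem~\ref{thm:main}(c) and Lemma~\ref{lem:two}, and the second is Proposition~\ref{prop:third}. If $c\ge1-2/m$, then every $k\le m-1$ satisfies $2k\le m(1+c)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
Take $\fg=\mathfrak{so}(3)=(\R^3,\times)$ and $\xi=e_3$, so that $h(\xi)=1$. The $H$-system says that $A=-Y_y\,dx+Y_x\,dy$ is a flat current. Its boundary components are $a=Y_r$ and $b=-Y_\theta$. By Lemma~\ref{lem:pohozaev} and Green's theorem,
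\[
\int_0^{2\pi}|a|^2\,d\theta=8\pi R^2,\qquad
\int_0^{2\pi}a\cdot e_3\,d\theta=-\int_{B_1}e_3\cdot(Y_x\times Y_y)=-4\pi R^2 .
\]
Hence $\mathcal D(A)=0$. Proposition~\ref{prop:rigidity} with $k=1$ gives $Y_r(e^{i\theta})=T_\theta(y_1,y_2,y_3)$ for a constant vector $(y_1,y_2,y_3)$. The two integrals above and the identity $\int a\cdot b\,d\theta=0$ yield
\[
y_3=-2R^2,\qquad y_2=0,\qquad y_1^2=4R^2(1-R^2).
\]
So $R\le1$. By Lemma~\ref{lem:cauchy}, there are at most two solutions if $R<1$ and at most one if $R=1$. The maps $Z^\pm$ are orientation-preserving conformal maps into spheres of radius $2$, so they solve the system. They have the required trace, and they are distinct when $R<1$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

Circles traversed at non-constant speed are another case raised in \cite[\S7]{GHHLW}. For them the method gives a sharp weighted inequality. Its equality case extends to every codimension the fact that a minimal disk in $\Sp^3$ bounded by a circle is totally geodesic \cite{Lopez}.

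\begin{proposition}
Let $u\in C^\infty(\Bc;\Sp^n)$ be harmonic, with $u(e^{i\theta})=g_R(e^{i\varphi(\theta)})$, where $\varphi'>0$ and $\varphi(\theta+2\pi)=\varphi(\theta)+2\pi$. Then
\[
\int_0^{2\pi}\frac{|u_r(e^{i\theta})|^2}{\varphi'(\theta)}\,d\theta\ge2\pi R^2 .
\]
If equality holds, in particular if $u$ is weakly conformal, then the image of $u$ lies in a great $2$-sphere.
\end{proposition}

\begin{proof}
Use the current of $z\mapsto s_{u(z)}$, and replace $\exp(\theta\xi)$ by $\exp(\varphi(\theta)\xi)$ in the definition \eqref{eq:Gamma} of $\Gamma_\pm$. Now $|a+\varphi'\xi|=\varphi'|\xi|$, and therefore
\[
|\Gamma_+'|^2+|\Gamma_-'|^2=2(\varphi')^2|\xi|^2+\tfrac12\big(|b|^2-|a|^2\big).
\]
By Lemma~\ref{lem:distance} and the Cauchy--Schwarz inequality, $\int_0^{2\pi}|\Gamma_\pm'|^2/\varphi'\ge2\pi|\xi|^2$. Hence $\int(|b|^2-|a|^2)/\varphi'\ge0$. This is the stated inequality, because $|u_\theta|=R\varphi'$.

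In the case of equality, $\Gamma_\pm$ are geodesics in the parameter $\varphi$. As in Section~\ref{sec:rigidity}, it follows that $u_r=\varphi'e^{\varphi\xi}\nu$ on $\partial B_1$ for a fixed $\nu\in\R^{n+1}$. Let $L$ be the span of $e_1$, $e_2$, $ce_3$ and $\nu$. The components of $u$ orthogonal to $L$ solve $-\Delta w=|\nabla u|^2w$ with zero Cauchy data, so they vanish by Lemma~\ref{lem:cauchy}. If $c=0$, then $\dim L\le3$. If $c>0$, integrating $\operatorname{div}(u_3\nabla u_j-u_j\nabla u_3)=0$ gives $2\pi c\,\nu_j=0$ for each $j\ge4$, and again $\dim L\le3$.
\end{proof}

Several questions are not settled here. We do not classify the non-equivariant solutions that appear when $h(\xi)\ge2$, even for $g_{R,2}$. Corollary~\ref{cor:winding} leaves open the range $m(1+c)/2<k<m$, which is nonempty only when $m\ge3$ and $c<1-2/m$. Finally, the flat connections of Section~\ref{sec:frames} require a symmetric target, so the argument does not cover general rotationally invariant metrics on $\Sp^2$.

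\appendix

\section{Proof of Lemma~\ref{lem:split}}\label{app}

Since $h(\xi)\le1$, the automorphism $T_\pi$ is an involution whose $+1$ eigenspace is $\ker\ad\xi$. On its $-1$ eigenspace, which contains $v$, we have $(\ad\xi)^2=-1$. Decompose $\xi$ into eigenvectors of $\ad v$:
\[
\xi=\sum_{\lambda\in\R}\zeta_\lambda,\qquad[v,\zeta_\lambda]=i\lambda\zeta_\lambda,\qquad\zeta_{-\lambda}=\bar\zeta_\lambda .
\]
Only finitely many terms are nonzero. Both $T_\pi$ and $\Ad(s_o)$ fix $\xi$ and send $v$ to $-v$, so both exchange $\zeta_\mu$ and $\zeta_{-\mu}$. Hence, for all $\mu$,
\begin{equation}\label{eq:parity}
\zeta_\mu+\zeta_{-\mu}\in\fk,\qquad i(\zeta_\mu-\zeta_{-\mu})\in\fp,\qquad[\xi,\zeta_\mu+\zeta_{-\mu}]=0 .
\end{equation}
Put $s=\lambda+\mu$. The component of the last identity in the $is$-eigenspace of $\ad v$ is $[\zeta_\lambda,\zeta_\mu]+[\zeta_{\lambda+2\mu},\zeta_{-\mu}]=0$. Equivalently,
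\[
[\zeta_\lambda,\zeta_\mu]=[\zeta_{\lambda-s},\zeta_{\mu+s}].
\]
The indices on the right again have sum $s$, so we can iterate. If $s\ne0$, the terms eventually vanish. Thus
\begin{equation}\label{eq:commute}
[\zeta_\lambda,\zeta_\mu]=0\qquad\text{whenever }\lambda+\mu\ne0 .
\end{equation}

Let $\lambda_1<\dots<\lambda_\ell$ be the positive numbers with $\zeta_{\lambda_j}\ne0$. Write $2\zeta_{\lambda_j}=\xi_j+i\eta_j$ with $\xi_j,\eta_j\in\fg$, and put $v_j=[\eta_j,\xi_j]$. Then $\xi=\zeta_0+\sum\xi_j$. By \eqref{eq:parity}, $\zeta_0,\xi_j\in\fk$ and $\eta_j\in\fp$. By \eqref{eq:commute}, the triples $(v_j,\eta_j,\xi_j)$ commute with one another and with $\zeta_0$. In particular $v_j=[\eta_j,\xi]\in\fn_o$. The eigenvalue equations read
\[
[v,\xi_j]=-\lambda_j\eta_j,\qquad[v,\eta_j]=\lambda_j\xi_j .
\]
So $[\xi,v]=\sum\lambda_j\eta_j$, and $v=-[\xi,[\xi,v]]=\sum\lambda_jv_j$. Substituting this into the eigenvalue equations gives $[\xi_j,v_j]=\eta_j$ and $[v_j,\eta_j]=\xi_j$. The triples are therefore standard, and (i) holds.

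For $w=\sum\mu_jv_j$ we have $[w,\zeta_0]=0$ and $[w,\zeta_{\pm\lambda_j}]=\pm i\mu_j\zeta_{\pm\lambda_j}$. If the $\mu_j$ are positive and increasing, the decomposition of $\xi$ under $\ad w$ has the same terms as its decomposition under $\ad v$. This proves (ii).

For any signs $\epsilon_j$, a rotation in each copy of $\mathfrak{so}(3)$ conjugates $\xi$ to $\zeta_0+\sum\epsilon_jv_j$. Subtracting the element with the opposite signs and dividing by two gives $\|\sum\epsilon_jv_j\|\le\|\xi\|\le1$. The vector $v/\lambda_\ell$ is a convex combination of the vectors $\sum\epsilon_jv_j$, so $\|v\|\le\lambda_\ell$. Equality holds because $i\lambda_\ell$ is an eigenvalue of $\ad v$. This proves (iii). \qed

\end{document}
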